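\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightsquigarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Sup-norm inference for the covariance operators of functional time series under sharp mixing and smoothness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
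\maketitle

\begin{abstract}
Dette and Kokot introduced bootstrap tests for relevant differences, measured in the sup-norm, between covariance operators of functional time series. Their theory requires $\varphi$-mixing, restricted block lengths, and mixing and moment conditions that tighten as the paths get rougher. We show that the tests, and the invariance principle behind them, are valid for strongly mixing series under the Doukhan--Massart--Rio condition, which cannot be weakened even for finite dimensional data. All block lengths $l\to\infty$ with $l=o(n)$ and all H\"older exponents are allowed. More generally, it suffices that the covering numbers of the domain satisfy $\limsup_{\eps\to0}\log_2N(\eps)/(\log_2\eps)^2<2$, and we prove that the results fail when this limit equals $2$. The main tool is a Kolmogorov inequality for strongly mixing random vectors whose dependence on the dimension is optimal to first order in the exponent.
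\end{abstract}

\noindent Keywords: covariance operator, functional time series, relevant hypotheses, change point problems, strong mixing, maximal inequality, Banach spaces, bootstrap\\
AMS Subject Classification: 62G10, 62M10, 60F17

\section{Introduction}

Let $C_1$ and $C_2$ be the covariance operators of two functional time series, or of one series before and after a change point. We identify them with their continuous kernels and put $d_\infty=\|C_1-C_2\|_\infty$. Besides the \emph{classical} hypotheses
\begin{equation}\label{class}
H_0:d_\infty=0\qquad\text{versus}\qquad H_1:d_\infty>0,
\end{equation}
one often wants to test the \emph{relevant} hypotheses
\begin{equation}\label{rel}
H_0^\Delta:d_\infty\le\Delta\qquad\text{versus}\qquad H_1^\Delta:d_\infty>\Delta,
\end{equation}
where $\Delta>0$ is the largest deviation regarded as unimportant. Dette and Kokot (2020) constructed multiplier bootstrap tests for both problems. For paths that are H\"older continuous of order $\theta$ they assume an even integer $J>2/\theta$, a $J$th moment of the product of the sup-norm and the H\"older constant, and $\varphi$-mixing with, among other conditions, $\sum_kk^{J/2-1}\varphi(k)^{1/J}<\infty$. In the change point problem they also need eight moments, a block length $n^\beta$ with $1/5<\beta<2/7$ and, for \eqref{rel}, a bounded H\"older constant.

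A trade-off between smoothness and dependence of this kind is typical. It arises because suprema are controlled through high moments of partial sums, and high moments need fast mixing. In this paper we show that the trade-off is not real, even under strong ($\alpha$-) mixing, until the paths become far rougher than any H\"older class, and we determine where it starts. Our results are as follows.
\begin{itemize}
\item[(i)] The empirical covariance operator satisfies an invariance principle in the sup-norm as soon as the squared Lipschitz norm of the data satisfies the condition of Doukhan, Massart and Rio (1994), and the covering numbers of the underlying metric satisfy
\[
\gamma=\limsup_{\eps\to0}\frac{\log_2N(\eps)}{(\log_2\eps)^2}<2 .
\]
H\"older paths of every order have $\gamma=0$. If their H\"older norm is bounded, then $\sum_k\alpha(k)<\infty$ suffices.
\item[(ii)] Under the same conditions the four tests of Dette and Kokot have the correct asymptotic level and are consistent, for every block length with $l\to\infty$ and $l/n\to0$.
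\item[(iii)] Neither condition in (i) can be relaxed. In particular, there is a counterexample with $\gamma=2$. Moreover, no polynomial rate of strong mixing gives the central limit theorem under the entropy condition of Jain and Marcus (1975), which suffices for independent data.
\end{itemize}

Section~\ref{sec2} contains the maximal inequality, the limit theorem and the statements on optimality. Sections~\ref{sec3} and~\ref{sec4} treat the two sample and the change point problem. All proofs are in Section~\ref{sec5}. We do not modify the procedures, so we refer to Dette and Kokot (2020) for their finite sample behaviour.

\subsection{Related literature}

Sup-norm inference for relevant hypotheses about functional time series began with Dette, Kokot and Aue (2020), who considered mean functions of $\varphi$-mixing data. For covariance operators in a Hilbert space see Sharipov and Wendler (2019). The limit theory in $C([0,1])$ has since been extended to $\beta$-mixing data by Bastian (2025) and by Basu and Otto (2026). The mixing rate in the latter paper deteriorates for small H\"older exponents. Dependent Jain--Marcus theorems also enter the work of Wilk and Holzmann (2026), and Bastian (2026) derives self-normalized tests from an assumed invariance principle.

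Two recent papers work with physical dependence measures, so their hypotheses are not comparable with ours. Heinrichs and Rodr\'iguez (2026) obtain an invariance principle for locally stationary series and a bootstrap with block length $o(\sqrt n)$. Like them, we treat the multipliers as weights in a maximal inequality. Bastian and Kutta (2026) avoid a trade-off between smoothness and moments for the mean function by discretizing the statistic, under geometrically decaying dependence.

For real-valued strongly mixing sequences the sharp condition for the central limit theorem is due to Doukhan, Massart and Rio (1994); see also Bradley (1997) and Rio (2017). Doukhan, Massart and Rio (1995) extended it to empirical processes of $\beta$-mixing sequences. Their theorem yields the central limit theorem (without the bootstrap) under the Jain--Marcus entropy condition. Its proof uses a coupling that is not available under strong mixing. The results for strong mixing and general index sets that we know of, such as that of Andrews and Pollard (1994), need faster mixing for larger index sets.

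Our substitute for coupling is the observation that strong mixing is a stronger, correlation-type condition outside small events. This phenomenon was identified by Bradley (1990). We prove a quantitative version by an exhaustion argument of the kind used for Nikishin's factorization theorem. We then combine it with the first passage argument of Hoffmann-J{\o}rgensen (1974) and with dyadic recursions of the type introduced for $\rho$-mixing by Ibragimov (1975). Our counterexample exploits long runs, which are known to affect large deviations of mixing sequences (Bryc and Dembo, 1996).

\section{Strongly mixing $C(T)$-valued random variables}\label{sec2}

From now on $\log$ is the logarithm to base $2$. Let $(T,\rho)$ be a compact metric space, and let $N(\eps)$ be the smallest number of closed balls of radius $\eps$ that cover $T$. For $x,y\in C(T)$ write $(x\otimes y)(s,t)=x(s)y(t)$, $x^{\otimes2}=x\otimes x$ and
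\[
\|x\|_\rho=\|x\|_\infty+\sup_{s\ne t}\frac{|x(s)-x(t)|}{\rho(s,t)} .
\]
For $\sigma$-fields $\cF,\cG$ let $\alpha(\cF,\cG)=\sup_{A\in\cF,B\in\cG}|\P(A\cap B)-\P(A)\P(B)|$. The mixing coefficients of a finite or infinite sequence $(\eta_j)$ are
\[
\alpha(0)=1,\qquad \alpha(k)=\sup_j\alpha\big(\sigma(\eta_i:i\le j),\sigma(\eta_i:i\ge j+k)\big)\quad(k\ge1).
\]
The quantile function of a random variable $X\ge0$ is $u\mapsto\inf\{x\ge0:\P(X>x)\le u\}$.

\begin{assumption}\label{ass}
$(\eta_j)_{j\in\Z}$ is a centred, strictly stationary sequence in $C(T)$, and:
\begin{enumerate}
\item[(A1)] $\gamma=\limsup_{\eps\to0}\log N(\eps)/(\log\eps)^2<2$.
\item[(A2)] The quantile function $Q$ of $\|\eta_0\|_\rho$ satisfies $\sum_{k\ge0}\int_0^{\alpha(k)}Q(u)^4\,du<\infty$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:ass}
(a) For $0<\kappa\le2$ let $\omega_\kappa(x)=2^{-\kappa\sqrt{\log(2/x)}}$ on $(0,1]$ and $\omega_\kappa(0)=0$. Then $\omega_\kappa$ increases and $\omega_\kappa(x)/x$ decreases. Hence $\omega_\kappa(|s-t|)$ is a metric on $[0,1]$, and it has $\gamma=\kappa^{-2}$. So (A1) allows the modulus of continuity $\omega_\kappa$ for every $\kappa>1/\sqrt2$, which is weaker than every H\"older modulus.

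(b) Suppose that $N(\eps)$ grows polynomially, and let $M$ be the Lipschitz constant of $\eta_0$. Assume that, for some $r>4$ and some $\delta>0$,
\begin{equation}\label{poly}
\E\|\eta_0\|_\infty^r<\infty,\qquad\E(\|\eta_0\|_\infty M)^\delta<\infty,\qquad\alpha(k)=O(k^{-a})\ \text{ with }\ a>\frac r{r-4}.
\end{equation}
Then Assumption~\ref{ass} holds for the metric $\rho^\beta$ with small $\beta>0$. Indeed, $\gamma=0$, and the new Lipschitz constant is at most $2\|\eta_0\|_\infty^{1-2\beta}(\|\eta_0\|_\infty M)^\beta$. By H\"older's inequality it has a moment of any given order $r'<r$ if $\beta$ is small. The series in (A2) is then dominated by a multiple of $\sum_k\alpha(k)^{1-4/r'}$, which converges for $r'$ close to $r$.

(c) Assumption 2.1 of Dette and Kokot (2020) is a special case of (b). In their notation, $N(\eps)=O(\eps^{-J})$, $r=4+\nu$, $\delta=J$, and $\alpha(k)\le\varphi(k)=O(k^{-a})$ with $a=2/(1/2-\bar\tau)>4(1+\nu)/\nu$. In contrast to their conditions, \eqref{poly} does not involve the H\"older exponent.
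\end{remark}

Everything below rests on the following inequality, which does not require stationarity.

\begin{theorem}\label{thm:max}
For every $\kappa>1/\sqrt2$ there is a constant $K$ with the following property. Let $Y_1,\dots,Y_n$ be random vectors in $\R^N$. Suppose that their mixing coefficients are bounded by a nonincreasing sequence $1=\alpha(0)\ge\alpha(1)\ge\dots$, and that the quantile functions of all $\|Y_j\|_\infty$ are bounded by a nonincreasing function $Q$. If $\sigma^2=\sum_{k\ge0}\int_0^{\alpha(k)}Q^2<\infty$, then
\[
\P\Big(\max_{k\le n}\Big\|\sum_{j=1}^k(Y_j-\E Y_j)\Big\|_\infty>t\Big)\le K\,4^{\kappa\sqrt{\log N}}\,\frac{n\sigma^2}{t^2}\qquad(t>0).
\]
\end{theorem}

For a sequence $e=(e_1,\dots,e_n)$ in a Banach space, a block length $l$, and independent standard normal variables $\xi_i$ that are independent of the data, define
\begin{equation}\label{SB}
\mathbb S_n[e]\Big(\frac kn\Big)=\frac1{\sqrt n}\sum_{j=1}^ke_j,\qquad
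\mathbb B_n[e]\Big(\frac kn\Big)=\frac1{\sqrt n}\sum_{i=1}^{k\wedge(n-l+1)}\frac{\xi_i}{\sqrt l}\sum_{j=i}^{i+l-1}e_j
\end{equation}
for $k=0,\dots,n$, and interpolate linearly on $[0,1]$. Weak convergence is denoted by $\wto$. We write $V_n\wto_*V$ if the bounded Lipschitz distance between the conditional law of $V_n$ given the data and the law of $V$ tends to zero in probability. This implies $V_n\wto V$, and it is preserved under Lipschitz maps and under the addition of $o_\P(1)$ terms. The covariance operator of $\eta_0$ is $C=\E\eta_0^{\otimes2}$, and the long-run covariance is
\begin{equation}\label{lrv}
\mathbb C(x,x')=\sum_{i\in\Z}\cov\big(\eta_0^{\otimes2}(x),\eta_i^{\otimes2}(x')\big)\qquad(x,x'\in T^2).
\end{equation}
For observations $X_j=\mu+\eta_j$ let $\tilde X_j=X_j-\bar X_n$ and $\hat C_n=n^{-1}\sum_{j=1}^n\tilde X_j^{\otimes2}$.

\begin{theorem}\label{thm:clt}
Let Assumption~\ref{ass} hold, and let $l\to\infty$ and $l/n\to0$. Then, in $C([0,1]\times T^2)$,
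\[
\mathbb S_n\big[(\tilde X_j^{\otimes2}-C)_j\big]\wto\mathbb V\qquad\text{and}\qquad\mathbb B_n\big[(\tilde X_j^{\otimes2}-\hat C_n)_j\big]\wto_*\mathbb V,
\]
where $\mathbb V$ is centred Gaussian with $\cov(\mathbb V(s,x),\mathbb V(s',x'))=(s\wedge s')\,\mathbb C(x,x')$. In particular, $\sqrt n(\hat C_n-C)\wto\mathbb V(1,\cdot)$ in $C(T^2)$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $T=[0,1]$.
\begin{itemize}
\item[(1)] For every $a\ge1$ there are a metric $\rho$ with $\gamma\le2a$, inducing the usual topology, and a centred strictly stationary sequence such that $\|\eta_0\|_\rho$ is bounded, $\alpha(k)=O(k^{-a}(\log k)^{-2})$, and
\[
\sqrt n\,\|\hat C_n-C\|_\infty\to\infty\quad\text{in probability}.
\]
For every $\kappa<1/\sqrt{2a}$, the metric $\rho$ is at most a constant times $\omega_\kappa(|s-t|)$.
\item[(2)] Let $\rho(s,t)=|s-t|$, let $1=a_0\ge a_1\ge\dots$ tend to $0$, and let $Q\ge0$ be nonincreasing and right-continuous with $\int_0^1Q^4<\infty=\sum_k\int_0^{a_k}Q^4$. Then there is a centred strictly stationary sequence of affine functions such that $\alpha(k)\le a_k$, the quantile function of $\|\eta_0\|_\rho$ is at most $Q$, and $\sqrt n\,\|\hat C_n-C\|_\infty$ is not bounded in probability.
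\end{itemize}
\end{theorem}

For $a=1$ the example in (1) satisfies (A2). Thus $\gamma<2$ cannot be replaced by $\gamma\le2$, and the constant $1/\sqrt2$ is optimal in Remark~\ref{rem:ass}(a). It is also optimal in Theorem~\ref{thm:max}, because with a smaller constant our proof of Theorem~\ref{thm:clt} would cover $\gamma=2$. We do not decide the single borderline modulus $\omega_{1/\sqrt2}$. For every $a$ the example satisfies the Jain--Marcus condition $\int_0^1\sqrt{\log N(\eps)}\,d\eps<\infty$. Part (2) is a version for covariances of the counterexamples of Doukhan, Massart and Rio (1994) and Bradley (1997); we include a short proof.

\section{The two sample problem}\label{sec3}

We observe $X_{i,j}=\mu_i+\eta_{i,j}$ for $j=1,\dots,n_i$ and $i=1,2$, and we put $n=n_1+n_2$.

\begin{assumption}\label{ass2}
The sequences $(\eta_{1,j})$ and $(\eta_{2,j})$ are independent and satisfy Assumption~\ref{ass}, and $n_1/n\to s^*\in(0,1)$.
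\end{assumption}

Let $C_i$ and $\mathbb C_i$ be the covariance and the long-run covariance \eqref{lrv} of the $i$th sequence. Put $D=C_1-C_2$, and define the extremal sets
\[
\cE^\pm=\{x\in T^2:\pm D(x)=d_\infty\},
\]
which equal $T^2$ if $d_\infty=0$. Statements about the exact level require a limit that is not a point mass. For these we assume
\begin{equation}\label{nd}
\mathbb C_1(x,x)+\mathbb C_2(x,x)>0\quad\text{for some }x\in\cE^+\cup\cE^- .
\end{equation}
This condition is not stated by Dette and Kokot (2020), but their proofs use the continuity of the limit distribution, which fails without it. We fix a nominal level $\alpha_0\in(0,1/2)$. For a bootstrap statistic $T^*$, the symbol $\hat q(T^*)$ denotes the empirical $(1-\alpha_0)$-quantile of $R=R_n$ replicates of $T^*$, computed with independent multipliers.

Let $\hat C_i$ be the empirical covariance of the $i$th sample, $\hat D=\hat C_1-\hat C_2$ and $\hat d_\infty=\|\hat D\|_\infty$. With independent multipliers and block lengths $l_1,l_2$ for the two samples, put
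\[
\hat B=\sqrt{n/n_1}\;\mathbb B_{n_1}\big[(\tilde X_{1,j}^{\otimes2}-\hat C_1)_j\big](1)-\sqrt{n/n_2}\;\mathbb B_{n_2}\big[(\tilde X_{2,j}^{\otimes2}-\hat C_2)_j\big](1).
\]
The null hypothesis in \eqref{class} is rejected if
\begin{equation}\label{t1}
\sqrt n\,\hat d_\infty>\hat q(\|\hat B\|_\infty).
\end{equation}
For the relevant hypotheses choose any sequence $c_n\to\infty$ with $c_n=o(\sqrt n)$, and let
\begin{equation}\label{hatE}
\hat\cE^\pm=\Big\{x:\pm\hat D(x)\ge\hat d_\infty-\frac{c_n}{\sqrt n}\Big\},\qquad
\hat\Psi(z)=\max\Big\{\sup_{\hat\cE^+}z,\ \sup_{\hat\cE^-}(-z)\Big\},
\end{equation}
with $\hat\Psi=0$ if both sets are empty. The null hypothesis in \eqref{rel} is rejected if
\begin{equation}\label{t2}
\sqrt n\,(\hat d_\infty-\Delta)>\hat q(\hat\Psi(\hat B)).
\end{equation}
These tests, and those of Section~\ref{sec4}, are the ones of Dette and Kokot (2020), up to conventions such as the divisor $n_i$ in place of $n_i-1$.

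\begin{theorem}\label{thm:two}
Let Assumption~\ref{ass2} hold, and let $l_i\to\infty$ and $l_i/n_i\to0$ for $i=1,2$.
\begin{itemize}
\item[(1)] The rejection probability of the test \eqref{t1} tends to $1$ if $d_\infty>0$. It tends to $\alpha_0$ if $d_\infty=0$, \eqref{nd} holds and $R\to\infty$.
\item[(2)] The rejection probability of the test \eqref{t2} tends to $0$ if $0\le d_\infty<\Delta$, and to $1$ if $d_\infty>\Delta$. It tends to $\alpha_0$ if $d_\infty=\Delta$, \eqref{nd} holds and $R\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:fail}
The restriction $\gamma<2$ is needed for the test itself. Suppose that both samples come from the process in Theorem~\ref{thm:sharp}(1), with $n_1=n_2$ and $l_1=l_2=\lceil\log n\rceil$. Then the test \eqref{t1} rejects the true null hypothesis with probability tending to one. This is proved in Section~\ref{sec:ex}.
\end{remark}

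\section{Changes in the covariance operator}\label{sec4}

\begin{assumption}\label{ass3}
For a known $\vartheta\in(0,1/2]$ and an unknown $s^*\in[\vartheta,1-\vartheta]$, let $k^*=\lfloor s^*n\rfloor$. The observations are $X_{n,j}=\mu+\eta_{n,j}^\circ$, where $\eta_{n,j}^\circ=\eta_{1,j}$ for $1\le j\le k^*$ and $\eta_{n,j}^\circ=\eta_{2,j}$ for $k^*<j\le n$. Both $(\eta_{1,j})$ and $(\eta_{2,j})$ satisfy Assumption~\ref{ass}, and
\[
\lim_{g\to\infty}\ \sup_n\ \alpha\big(\sigma(X_{n,j}:j\le k^*),\ \sigma(X_{n,j}:j\ge k^*+g)\big)=0 .
\]
\end{assumption}

No rate is required for the dependence across the change point. We use $C_i$, $\mathbb C_i$, $D$ and $\cE^\pm$ as in Section~\ref{sec3}, and we put $\tilde X_j=X_{n,j}-\bar X_n$. Let $\hat{\mathbb U}_n$ be the linear interpolation of
\[
\hat{\mathbb U}_n\Big(\frac kn\Big)=\frac1n\Big(\sum_{j=1}^k\tilde X_j^{\otimes2}-\frac kn\sum_{j=1}^n\tilde X_j^{\otimes2}\Big),
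\qquad\text{and let}\qquad\hat{\mathbb M}_n=\max_{s\in[0,1]}\|\hat{\mathbb U}_n(s)\|_\infty .
\]
Let $\tilde s$ be the first point $k/n$ at which this maximum is attained. Put $\hat s=\max\{\vartheta,\min\{\tilde s,1-\vartheta\}\}$ and $\hat k=\lfloor\hat sn\rfloor$. Let $\hat C_1$ and $\hat C_2$ be the averages of $\tilde X_j^{\otimes2}$ over $j\le\hat k$ and over $j>\hat k$. The residuals and the bootstrap process are
\[
\hat e_j=\tilde X_j^{\otimes2}-\hat C_1\one\{j\le\hat k\}-\hat C_2\one\{j>\hat k\},\qquad
\hat{\mathbb W}_n(s)=\mathbb B_n[\hat e](s)-s\,\mathbb B_n[\hat e](1).
\]
The null hypothesis in \eqref{class} is rejected if
\begin{equation}\label{t3}
\sqrt n\,\hat{\mathbb M}_n>\hat q(\|\hat{\mathbb W}_n\|_\infty).
\end{equation}
For the relevant hypotheses we use the rule \eqref{t2} with
\begin{equation}\label{t4}
\hat D=\hat C_1-\hat C_2,\qquad\hat d_\infty=\frac{\hat{\mathbb M}_n}{\hat s(1-\hat s)},\qquad\hat B=\frac{\hat{\mathbb W}_n(\hat s)}{\hat s(1-\hat s)} .
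\end{equation}

\begin{theorem}\label{thm:cp}
Let Assumption~\ref{ass3} hold, and let $l\to\infty$ and $l/n\to0$. Then part (1) of Theorem~\ref{thm:two} holds for the test \eqref{t3}, and part (2) holds for the test defined by \eqref{t2} and \eqref{t4}.
\end{theorem}

\section{Appendix: Proofs}\label{sec5}

The letter $K$ denotes constants that may change from line to line. Auxiliary notation is local to each subsection.

\subsection{Two lemmas on strong mixing}

In the first lemma it is essential that the exceptional events do not depend on $x$ and $y$. They can therefore be used for all coordinates of a random vector at once.

\begin{lemma}\label{lem:exc}
Let $\cF,\cG$ be $\sigma$-fields and $\eps>0$. There are events $A_0\in\cF$ and $B_0\in\cG$ with $\P(A_0\cup B_0)\le4\alpha(\cF,\cG)/\eps$ and the following property. If $x\ge0$ is $\cF$-measurable and vanishes on $A_0$, and $y\ge0$ is $\cG$-measurable and vanishes on $B_0$, then for $s\ge2$ and $s'\ge s/2$
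\[
\E\min(x,y)^s\le\eps\,(\E x^s+\E y^s)+\max(\E x^{s'},\E y^{s'})^{s/s'} .
\]
\end{lemma}

\begin{proof}
Call $(A,B)\in\cF\times\cG$ heavy if $\cov(\one_A,\one_B)>\eps(\P(A)+\P(B))$. Take a maximal family of heavy pairs $(A_i,B_i)$ in which the $A_i$ are pairwise disjoint and the $B_i$ are pairwise disjoint. It is countable, since these events have positive probability. For any choice of signs $\tau_i$, the covariance inequality for bounded variables gives
\[
\cov\Big(\sum_i\tau_i\one_{A_i},\sum_i\tau_i\one_{B_i}\Big)\le4\alpha(\cF,\cG).
\]
Averaging over independent random signs yields $\sum_i\cov(\one_{A_i},\one_{B_i})\le4\alpha(\cF,\cG)$. Hence $A_0=\bigcup_iA_i$ and $B_0=\bigcup_iB_i$ satisfy the probability bound. By maximality, the pair $(\{x^s>u\},\{y^s>u\})$ is not heavy for any $u>0$. Integrating over $u$ gives
\[
\E\min(x,y)^s\le\eps(\E x^s+\E y^s)+\E\min(x,y')^s,
\]
where $y'$ is a copy of $y$ independent of $x$. The last term is at most $\E x^{s/2}\,\E y^{s/2}$, and Jensen's inequality finishes the proof.
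\end{proof}

The next lemma is Theorem~\ref{thm:max} for bounded blocks, in abstract form.

\begin{lemma}\label{lem:block}
Let $m\ge12$ be an integer and $I=m^2$. There are $h_0$ and $K$, depending only on $m$, such that the following holds. Let $h\ge h_0$ be an integer, $L=2^h$ and $N\le2^{m^2h^2/2}$. Let $k>L^m$ be a power of $2$, and let $0<v\le L^m/k$. Let $\cF_1,\cF_2,\dots$ be $\sigma$-fields. For finite intervals $J\subset\N$ put $\cF_J=\bigvee_{j\in J}\cF_j$ and $|J|=\#(J\cap[1,k])$. Let $W_J(f)\ge0$, $f=1,\dots,N$, be $\cF_J$-measurable random variables with $W_J=W_{J\cap[1,k]}$. Assume:
\begin{itemize}
\item[(B1)] $W_J(f)\le|J|$, and $W_{J\cup J'}(f)\le W_J(f)+W_{J'}(f)$ for adjacent intervals $J,J'$.
\item[(B2)] $\E W_J(f)^2\le v|J|$.
\item[(B3)] $\alpha(\cF_J,\cF_{J'})\le v/g$ if there are $g\ge1$ integers between $J$ and $J'$. Moreover, $\alpha(\cF_J,\cF_{J'})\le v/L^I$ if $J\subset[1,b]$ and $J'\subset(b,\infty)$ for a multiple $b$ of $L^I$.
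\end{itemize}
Then $\P\big(\max_fW_{[1,k]}(f)>2L^{m+7}\big)\le Kkv/L^m$.
\end{lemma}

\begin{proof}
We discard a small random set of indices and bound the moment of order $mh$ of what remains. All exceptional events will depend only on the $\sigma$-fields. We therefore suppress $f$, and all suprema of norms are also taken over $f$. Constants depend only on $m$.

We use the weighted norms
\[
\|X\|_{s,\ell}=\big(w(\ell)\,\E X^s\big)^{1/s},\qquad w(\ell)=\frac{\min(\ell,L^m)}{v\min(\ell,k)} .
\]
The weight $w$ is nonincreasing and $w\ge L^m/(kv)\ge1$. By H\"older's inequality, $\log\|X\|_{s,\ell}$ is convex in $1/s$. By (B2),
\begin{equation}\label{l2}
\|W_J\|_{2,\ell}\le\min(\ell,L^m)^{1/2}\qquad\text{if }\#J\le\ell .
\end{equation}
For $p\ge4$, the \emph{ladder to $p$} is the geometric progression $2=s_0<\dots<s_e=p$ with $e=\lceil\log(p/2)\rceil\le\log p$. Its ratio lies in $[\sqrt2,2]$, so $\sum_{j'\ge j}1/s_{j'}\le4/s_j$ and $\sum_js_j\le4p$. If $s=s_j$ with $j\ge1$, we write $s'=s_{j-1}$.

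\medskip\noindent\emph{Step 1: discarding bad cells.}
An \emph{$i$-cell} is an interval of the form $(bL^i,(b+1)L^i]$ with an integer $b\ge0$. An \emph{$i$-string} is a union of consecutive $(i-1)$-cells inside one $i$-cell. A \emph{cut} of an $i$-string $J$ is a decomposition $J=J_-\cup c\cup J_+$ into consecutive parts, where $c$ is an $(i-1)$-cell and $J_\pm$ are nonempty.

Let $7\le i\le I$. For every cut of every $i$-string apply Lemma~\ref{lem:exc} to $\cF_{J_-}$ and $\cF_{J_+}$ with $\eps_i=L^{4-i}$. Let $G_J^i\in\cF_J$ be the event that no exceptional event occurs for any cut of any $i$-string contained in $J$. There are at most $L^3$ such cuts, so by (B3)
\begin{equation}\label{bad}
\P\big((G_J^i)^c\big)\le L^3\cdot4vL^{1-i}/\eps_i=4v .
\end{equation}
An $i$-cell $c$ is \emph{bad} if $G_c^i$ fails. Let $D_J^i$ be the number of points of $J\cap[1,k]$ that lie in a bad cell of one of the levels $7,\dots,i$, with $D^6_J=0$. Put $U_J^i=(W_J-D_J^i)_+$. This quantity is subadditive in $J$, and it is $\cF_J$-measurable if $J$ is a union of $i$-cells. For $i$-strings put
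\[
X_J^i=U_J^{i-1}\one_{G_J^i}\quad(i\ge7),\qquad X_J^6=W_J,\qquad A_i(s)=\sup_J\|X_J^i\|_{s,L^i}.
\]
Since $W_c\le|c|$, we have $U_c^i=X_c^i$ for every $i$-cell $c$.

\medskip\noindent\emph{Step 2: a recursion.}
Fix an $i$-string $J$ with $i\ge7$, and write $U=U^{i-1}$. Let $Z_1$ be the maximum of $U_c=X_c^{i-1}$ over the $(i-1)$-cells $c\subset J$. Let $Z_2$ be the maximum, over the cuts of $J$, of
\[
\min\big(X_{J_-}^i\one_{A_0^c},\,X_{J_+}^i\one_{B_0^c}\big),
\]
where $A_0,B_0$ are the exceptional events of the cut. If there is no cut, $Z_2=0$. We claim that
\begin{equation}\label{hj}
X_J^i\le2Z_1+2Z_2 .
\end{equation}
Suppose that $G_J^i$ occurs and $U_J>2Z_1+2Z_2$. Let $J_-$ be the shortest initial string of $J$ with $U_{J_-}>Z_2$. Then $U_{J_-}\le Z_1+Z_2$, so $J_-\ne J$. Let $c$ be the next cell and $J_+$ the rest of $J$. By subadditivity $U_{J_+}\ge U_J-U_{J_-}-U_c>Z_2$. Thus we have found a cut. On $G_J^i$ the events $G^i_{J_\pm}$ occur, and the exceptional events of this cut do not. This contradicts the definition of $Z_2$ and proves \eqref{hj}.

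Put $p_i=\min(i-6,m)\,h$, and let $s>2$ belong to the ladder to $p_i$. Each of the two maxima has at most $L$ terms. Since $w$ is nonincreasing and at least $1$, \eqref{hj} and Lemma~\ref{lem:exc} give
\[
A_i(s)\le2L^{1/s}A_{i-1}(s)+2(2L\eps_i)^{1/s}A_i(s)+2L^{1/s}A_i(s').
\]
Here $2L\eps_i=2^{1-h-(i-6)h}\le2^{1-h-s}$ and $s\le mh$. The coefficient of $A_i(s)$ on the right is therefore at most $2^{(1-h)/s}\le2^{-1/(2m)}$. As $A_i(s)$ is finite, we obtain
\[
A_i(s)\le KL^{1/s}\big(A_i(s')+A_{i-1}(s)\big).
\]
Iterating along the ladder yields
\[
A_i(p_i)\le K^{e}\Big(L^2A_i(2)+\sum_{j=1}^eL^{4/s_j}A_{i-1}(s_j)\Big).
\]
By convexity in $1/s$, each term of the sum is at most $\max\{L^2A_{i-1}(2),L^{4/p_i}A_{i-1}(p_i)\}$. Now use \eqref{l2}, $L^{4/p_i}\le16$ and $e\le\log(mh)$ to get
\begin{equation}\label{rec}
A_i(p_i)\le h^K\big(L^{2+\min(i,m)/2}+A_{i-1}(p_i)\big).
\end{equation}

\medskip\noindent\emph{Step 3: solving the recursion.}
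We show by induction that
\[
A_i(p_i)\le h^KL^{(i+5)/2}\qquad(7\le i\le m+6).
\]
From $X_J^6\le L^6$ and \eqref{l2} we get $A_6(h)\le L^6$, so \eqref{rec} gives the case $i=7$. For $8\le i\le m+6$ we have $p_i=p_{i-1}+h$ and $X_J^{i-1}\le L^{i-1}$. Hence
\[
A_{i-1}(p_i)^{p_i}\le L^{(i-1)h}A_{i-1}(p_{i-1})^{p_{i-1}}\le h^{Kp_i}L^{h[(i-1)+(i-7)(i+4)/2]} .
\]
The square bracket equals $(i-6)(i+5)/2$, so $A_{i-1}(p_i)\le h^KL^{(i+5)/2}$, and \eqref{rec} completes the induction. For $i\ge m+6$ the exponent stays at $p=mh$. Applying \eqref{rec} at most $I$ more times gives
\begin{equation}\label{AI}
A_I(p)\le h^KL^{(m+11)/2}.
\end{equation}

\medskip\noindent\emph{Step 4: long intervals.}
The number of remaining scales is unbounded, so we can no longer lose a constant factor at each scale. Let $\ell_j=2^jL^I$ for $0\le j\le j^*$, where $\ell_{j^*}=\max(k,L^I)$. Consider the dyadic subintervals of $J^*=[1,\ell_{j^*}]$ with these lengths. For each of them with length $\ell_{j+1}$ and halves $J_\pm$, apply Lemma~\ref{lem:exc} to $\cF_{J_-}$ and $\cF_{J_+}$ with $\delta_j=L^{-I}2^{-j/2}$ in place of $\eps$. Let $H_J\in\cF_J$ be the event that none of these exceptional events occurs for a dyadic interval contained in $J$. By (B3),
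\begin{equation}\label{top}
\P(H_{J^*}^c)\le\sum_{j<j^*}\frac k{\ell_{j+1}}\cdot\frac{4vL^{-I}}{\delta_j}\le7kvL^{-I}.
\end{equation}
Put $X_J=U_J^I\one_{H_J}$, and let $B_j(s)$ be the supremum of $\|X_J\|_{s,\ell_j}$ over the dyadic intervals of length $\ell_j$. Then $B_0(s)\le A_I(s)$.

With $x=X_{J_-}\one_{A_0^c}$ and $y=X_{J_+}\one_{B_0^c}$ we have $X_J\le\max(x,y)+\min(x,y)$ and $\max(x,y)^s\le x^s+y^s$. For $j<j^*$ we also have $w(\ell_j)=2w(\ell_{j+1})\ge2^{j^*-j}$. Let $s>2$ belong to the ladder to $p$, so that $s/s'-1\ge1/3$. Lemma~\ref{lem:exc} gives
\[
B_{j+1}(s)\le(1+\delta_j^{1/s})B_j(s)+2^{-(j^*-j)/(3s)}B_j(s').
\]
Consequently $B(s)=\max_jB_j(s)$ satisfies
\[
B(s)\le\Pi_s\big(B_0(s)+5sB(s')\big),\qquad\Pi_s=\prod_{j\ge0}(1+\delta_j^{1/s}).
\]
Since $L^{-I/s}\le2^{-m}$, we have $\ln\Pi_s\le2^{-m}/(1-2^{-1/(2s)})\le4s2^{-m}$. The product of the $\Pi_s$ along the ladder is thus at most $\exp(16mh2^{-m})\le L^{1/2}$, because $m\ge12$. Moreover, $B(2)\le L^{m/2}$ by \eqref{l2}, and $B_0(s)\le h^KL^{(m+11)/2}$ for $2\le s\le p$ by \eqref{AI} and convexity. Climbing the ladder, we obtain for $h\ge h_0$
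\begin{equation}\label{Bp}
B(p)\le L^{1/2}(1+5p)^{\log p}\,h^KL^{(m+11)/2}\le L^{m/2+7}.
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
We have $w(\ell_{j^*})=L^m/(kv)$. By \eqref{Bp} and Markov's inequality,
\[
\P\big(\max_fX_{J^*}(f)>L^{m+7}\big)\le N\,\frac{kv}{L^m}\,L^{-mp/2}\le\frac{kv}{L^m}.
\]
By \eqref{bad}, $\E D_{J^*}^I\le4Ikv$, so $\P(D_{J^*}^I>L^{m+7})\le4Ikv/L^{m+7}$. On $H_{J^*}$ we have $W_{[1,k]}\le X_{J^*}+D_{J^*}^I$. Together with \eqref{top}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}

We use the scalar maximal inequality of Rio (2017, Theorem 3.1). If $\zeta_1,\dots,\zeta_n$ are centred real random variables with mixing coefficients at most $\alpha(k)$, and the quantile functions of the $|\zeta_j|$ are at most $Q$, then, with a universal constant $K$,
\begin{equation}\label{rio}
\E\max_{k\le n}\Big(\sum_{j\le k}\zeta_j\Big)^2\le Kn\sum_{k\ge0}\int_0^{\alpha(k)}Q^2 .
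\end{equation}

Choose $m\ge12$ with $(1+14/m)/\sqrt2\le\kappa$. Let $h=\max\{h_0,\lceil\sqrt{2\log N}/m\rceil\}$, $L=2^h$ and $I=m^2$. Then $N\le2^{m^2h^2/2}$ and $L^{m+14}\le K4^{\kappa\sqrt{\log N}}$. Define $\lambda$ by $t=17\lambda L^{m+7}$. It suffices to bound the probability in the theorem by
\begin{equation}\label{goal}
Kn\sigma^2/(\lambda^2L^m).
\end{equation}

\emph{Truncation.} We may assume $\sigma>0$, and we set $Q(0)=Q(0+)$. Then $\alpha(k)\to0$, so there is a smallest integer $q\ge1$ with $qQ(\alpha(q))>\lambda$. For integers $g\ge1$ we have $\sigma^2\ge gq\int_0^{\alpha(gq)}Q^2\ge gq\,\alpha(gq)\lambda^2/q^2$, that is,
\begin{equation}\label{alphaq}
\alpha(gq)\le\frac{q\sigma^2}{g\lambda^2}.
\end{equation}
Put $M=2\lambda/q$. If $q\ge2$, minimality gives $Q(\alpha(q-1))\le M$. Hence $\P(\|Y_j\|_\infty>M)\le\alpha(q-1)$, which is trivially true for $q=1$ as well. Therefore
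\[
\E\|Y_j\|_\infty\one\{\|Y_j\|_\infty>M\}\le\frac1M\int_0^{\alpha(q-1)}Q^2\le\frac{\sigma^2}{qM}=\frac{\sigma^2}{2\lambda}.
\]
By Markov's inequality, the centred partial sums of $Y_j\one\{\|Y_j\|_\infty>M\}$ exceed $\lambda L^{m+7}$ in norm with probability at most $n\sigma^2/(\lambda^2L^{m+7})$.

Let $\bar Y_j$ be $Y_j\one\{\|Y_j\|_\infty\le M\}$ minus its expectation. Then $\|\bar Y_j\|_\infty\le4\lambda/q$, and the quantile function of $\|\bar Y_j\|_\infty$ is at most $\bar Q=Q+\int_0^1Q$. Since $u\int_0^1Q^2\le\int_0^uQ^2$, we have $\sum_k\int_0^{\alpha(k)}\bar Q^2\le4\sigma^2$.

\emph{Blocking.} Divide the time axis into consecutive stretches of length $qL^I$. Form one subsequence of $(\bar Y_j)$ from the odd stretches and one from the even stretches. It is enough to show that the partial sums of each subsequence exceed $8\lambda L^{m+7}$ in norm with probability at most \eqref{goal}.

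Fix one subsequence, continue it by zeros, and group it into blocks of $q$ terms. Let $\cF_j$ be generated by the $j$th block, and let $k$ be the smallest power of $2$ with $kq\ge n$. Let $4\lambda W_J(f)$ be the largest absolute partial sum of the $f$th coordinate over the blocks in $J$, with summation starting at the beginning of $J$. Then (B1) holds. By \eqref{rio} and \eqref{alphaq}, (B2) and (B3) hold with $v=K_0q\sigma^2/\lambda^2$ for a universal constant $K_0\ge1$. The second part of (B3) holds because every other stretch was removed.

If $k\le L^m$, the probability in question is zero by (B1). Otherwise $kv\le2K_0n\sigma^2/\lambda^2$. If $kv>L^m$, the bound \eqref{goal} is trivial. In the remaining case it follows from Lemma~\ref{lem:block}. \qed

\subsection{Proof of Theorem \ref{thm:clt}}

For $w\in\R^n$ put $|w|=\big(\sum_{j\le n}(1+w_j^4)\big)^{1/2}$.

\begin{lemma}\label{lem:chain}
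Let Assumption~\ref{ass} hold and $Y_j=\eta_j^{\otimes2}-C$. There are maps $\pi_\nu:T\to T$ with finite range, depending only on $(T,\rho)$ and converging uniformly to the identity, and numbers $\delta_\nu\to0$ with the following property. If $(P_\nu y)(s,t)=y(\pi_\nu s,\pi_\nu t)$, then for all $n$ and all $w\in\R^n$
\[
\E\max_{k\le n}\Big\|\sum_{j\le k}w_j\eta_j\Big\|_\infty\le K|w|,\qquad
\E\max_{k\le n}\Big\|\sum_{j\le k}w_j(Y_j-P_\nu Y_j)\Big\|_\infty\le\delta_\nu|w| .
\]
\end{lemma}

\begin{proof}
For vectors $Y_j'$ as in Theorem~\ref{thm:max} we have
\begin{equation}\label{weighted}
\E\max_{k\le n}\Big\|\sum_{j\le k}w_j(Y_j'-\E Y_j')\Big\|_\infty\le K2^{\kappa\sqrt{\log N}}\sigma|w| .
\end{equation}
To see this, split the indices into $J_0=\{j:|w_j|\le1\}$ and $J_i=\{j:2^{i-1}<|w_j|\le2^i\}$, $i\ge1$. Passing to a subsequence does not increase the mixing coefficients. By integrating the tail bound of Theorem~\ref{thm:max}, we find that $J_i$ contributes at most $K2^{\kappa\sqrt{\log N}}\sigma\,2^i\sqrt{\#J_i}$. Finally, $2^i\sqrt{\#J_i}\le2^{2-i}|w|$.

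For $\nu\ge0$ let $T_\nu$ be a $2^{-\nu}$-net with $N_\nu=N(2^{-\nu})$ points. For $\nu\ge1$ give each point of $T_\nu$ a parent in $T_{\nu-1}$ at distance at most $2^{1-\nu}$. By K\"onig's lemma, every $t\in T$ has a sequence $\pi_\nu t\in T_\nu$ in which $\pi_{\nu-1}t$ is the parent of $\pi_\nu t$ and $\rho(t,\pi_\nu t)\le2^{1-\nu}$. Put $d_0x=x\circ\pi_0$ and $d_\nu x=x\circ\pi_\nu-x\circ\pi_{\nu-1}$. Then $d_\nu x$ can be regarded as a vector indexed by $T_\nu$, and $\|d_\nu x\|_\infty\le2^{1-\nu}\|x\|_\rho$. We have the absolutely convergent expansion
\[
Y_j-P_{\nu_0}Y_j=\sum_{\max(\nu,\mu)>\nu_0}\big(d_\nu\eta_j\otimes d_\mu\eta_j-\E[d_\nu\eta_j\otimes d_\mu\eta_j]\big).
\]
The vector $d_\nu\eta_j\otimes d_\mu\eta_j$ has at most $N_\nu N_\mu$ coordinates, and its norm is at most $2^{2-\nu-\mu}\|\eta_j\|_\rho^2$. By (A1) we can choose $\gamma'>\gamma$ and $\kappa>1/\sqrt2$ with $\kappa\sqrt{\gamma'}<1$, and then $\log N_\nu\le\gamma'\nu^2+K$. By \eqref{weighted} and (A2), the term with index $(\nu,\mu)$ contributes at most $K2^{-(1-\kappa\sqrt{\gamma'})(\nu+\mu)}|w|$. These bounds are summable, which proves the second inequality. The first follows in the same way from $\eta_j=\sum_\nu d_\nu\eta_j$.
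\end{proof}

We now work under Assumption~\ref{ass3}. Write $\eta_j=\eta^\circ_{n,j}$, and let $C_{(j)}$ be $C_1$ for $j\le k^*$ and $C_2$ for $j>k^*$. Put $Y_j=\eta_j^{\otimes2}-C_{(j)}$. Treating the two segments separately shows that Lemma~\ref{lem:chain} remains valid.

\begin{prop}\label{prop:array}
Let Assumption~\ref{ass3} hold, $l\to\infty$ and $l/n\to0$. Then $\mathbb S_n[Y]\wto\mathbb V$ and $\mathbb B_n[Y]\wto_*\mathbb V$ in $C([0,1]\times T^2)$, where $\mathbb V$ is centred Gaussian and
\[
\cov(\mathbb V(s,x),\mathbb V(s',x'))=(s\wedge s'\wedge s^*)\,\mathbb C_1(x,x')+(s\wedge s'-s^*)_+\,\mathbb C_2(x,x').
\]
Moreover, $\mathbb S_n[\eta]$ and $\mathbb B_n[\eta]$ are bounded in probability.
\end{prop}

\begin{proof}
\emph{Finitely many coordinates.} Let $y_j$ be the vector of the values of $Y_j$ at finitely many fixed points, and let $\Sigma_1,\Sigma_2$ be the corresponding matrices of long-run covariances. We use Theorem 1 of Doukhan, Massart and Rio (1994). It states that a centred stationary real sequence with $\sum_k\int_0^{\alpha(k)}Q^2<\infty$, where $Q$ is the quantile function of its absolute value, has absolutely summable autocovariances and satisfies Donsker's theorem, with their sum as the variance. By (A2) this applies to every linear functional of $y_j$ on each segment. So $\mathbb S_n[y]$ is tight and each of its increments within a segment is asymptotically normal. Increments over disjoint intervals are asymptotically independent, by mixing, after deleting $o(n)$ terms. Hence $\mathbb S_n[y]$ converges to the corresponding marginal of $\mathbb V$.

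Put $R_i=l^{-1/2}\sum_{j=i}^{i+l-1}y_j$. Given the data, $\mathbb B_n[y]$ interpolates a Gaussian process with independent increments and covariance matrix
\[
\hat\Sigma(k/n)=\frac1n\sum_{i\le k\wedge(n-l+1)}R_iR_i^\top .
\]
For blocks inside the first segment we have $R_i\wto\mathcal N(0,\Sigma_1)$ and $\E R_iR_i^\top\to\Sigma_1$. The matrices $R_iR_i^\top$ are therefore uniformly integrable. After truncation at a fixed level, the variance of their sum divided by $n$ is $O(l/n+n^{-1}\sum_{k\le n}\alpha(k))$, which tends to $0$. The same holds in the second segment. The at most $l$ blocks that meet both segments contribute $O(l/n)$ in $L^1$. Thus
\[
\hat\Sigma(\lfloor sn\rfloor/n)\to(s\wedge s^*)\Sigma_1+(s-s^*)_+\Sigma_2
\]
in probability, and the convergence is uniform in $s$ by monotonicity. This gives conditional convergence of the finite dimensional distributions. It also gives conditional tightness, because each coordinate interpolates a Brownian motion with a uniformly convergent time change.

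\emph{The remainder.} Lemma~\ref{lem:chain} with $w_j=1$ gives $\E\|\mathbb S_n[Y-P_\nu Y]\|_\infty\le2\delta_\nu$. For the bootstrap, L\'evy's inequality, applied conditionally on the data, gives $\E\|\mathbb B_n[e]\|_\infty\le2\,\E\|\mathbb B_n[e](1)\|_\infty$. Moreover, $\mathbb B_n[e](1)=n^{-1/2}\sum_jw_je_j$, where the $w_j$ are independent of the data and centred Gaussian with variance at most $1$. In particular, $\E|w|\le2\sqrt n$. Conditioning on $w$ and applying Lemma~\ref{lem:chain} yields
\[
\E\|\mathbb B_n[Y-P_\nu Y]\|_\infty\le4\delta_\nu
\]
for all $n$ and $l$. In the same way, $\mathbb S_n[\eta]$ and $\mathbb B_n[\eta]$ are bounded in $L^1$.

\emph{Conclusion.} All processes take values in $C([0,1],E)$, where $E$ is the separable closed subspace of $\ell^\infty(T^2)$ spanned by $C(T^2)$ and the ranges of the $P_\nu$. For each $\nu$ the sequence $\mathbb S_n[P_\nu Y]$ converges weakly. The remainder bound shows that the laws of $\mathbb S_n[Y]$ form a Cauchy sequence in the Prokhorov metric. They converge to a law on the closed subspace $C([0,1]\times T^2)$, and the first step identifies it as the law of $\mathbb V$. Finally, $\mathbb B_n[P_\nu Y]\wto_*P_\nu\mathbb V$ for each $\nu$, and $P_\nu\mathbb V\to\mathbb V$ almost surely. With the remainder bound this gives $\mathbb B_n[Y]\wto_*\mathbb V$.
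\end{proof}

It remains to account for the estimated parameters. By Proposition~\ref{prop:array}, $\|\bar\eta_n\|_\infty=O_\P(n^{-1/2})$, and
\[
r_j=\tilde X_j^{\otimes2}-\eta_j^{\otimes2}=-\eta_j\otimes\bar\eta_n-\bar\eta_n\otimes\eta_j+\bar\eta_n^{\otimes2}.
\]
Let $b_1,\dots,b_n$ be real random variables determined by the data. The conditional variance of $\mathbb B_n[b](1)$ is $n^{-1}l^{-1}\sum_i(\sum_{j=i}^{i+l-1}b_j)^2$. Hence, by Doob's inequality,
\begin{equation}\label{scalar}
\E\big[\|\mathbb B_n[b]\|_\infty^2\,\big|\,\text{data}\big]\le\frac4n\min\Big\{l\sum_jb_j^2,\ \Big(\sum_j|b_j|\Big)^2\Big\}.
\end{equation}
In particular, $\|\mathbb B_n[b]\|_\infty=O_\P(\sqrt l)$ if all $|b_j|\le1$. It follows that
\begin{equation}\label{center}
\|\mathbb S_n[r]\|_\infty=O_\P(n^{-1/2}),\qquad\|\mathbb B_n[r]\|_\infty=O_\P(n^{-1/2}).
\end{equation}
For Theorem~\ref{thm:clt}, take the same sequence on both segments. The first assertion follows from Proposition~\ref{prop:array} and \eqref{center}. It implies $\|\hat C_n-C\|_\infty=O_\P(n^{-1/2})$. By \eqref{scalar}, replacing $C$ by $\hat C_n$ changes the bootstrap process by $O_\P(\sqrt{l/n})=o_\P(1)$. This proves the second assertion. \qed

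\subsection{Proof of Theorems \ref{thm:two} and \ref{thm:cp}}

For $d_\infty>0$ and $\delta\ge0$ let $\cE_\delta^\pm=\{x:\pm D(x)\ge d_\infty-\delta\}$, and put
\[
\Psi_\delta(z)=\max\Big\{\sup_{\cE_\delta^+}z,\ \sup_{\cE_\delta^-}(-z)\Big\},\qquad\Psi=\Psi_0 .
\]
These functionals are $1$-Lipschitz, and $\Psi_\delta\downarrow\Psi$ as $\delta\downarrow0$ by compactness of $T^2$. The convergence is therefore uniform on compact subsets of $C(T^2)$. If $u>0$ and $2u\|z\|_\infty\le\delta$, then
\[
d_\infty+u\Psi(z)\le\|D+uz\|_\infty\le d_\infty+u\Psi_\delta(z).
\]
So every tight sequence $Z_n$ in $C(T^2)$ satisfies
\begin{equation}\label{deriv}
\sqrt n\big(\|D+Z_n/\sqrt n\|_\infty-d_\infty\big)=\Psi(Z_n)+o_\P(1).
\end{equation}
This is the known directional derivative of the sup-norm (Dette, Kokot and Aue, 2020; C\'arcamo, Cuevas and Rodr\'iguez, 2020).

We use two facts about bootstrap quantiles. First, $\P(|\hat q(T^*)|>M)\le\P(|T^*|>M)/\alpha_0$ by Markov's inequality. Thus $\hat q(T^*)=O_\P(1)$ whenever $T^*=O_\P(1)$, for any $R$.

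Second, let $Z$ be a centred Gaussian random continuous function on a compact metric space. Let $\Phi(Z)$ be a supremum of values $\pm Z(x)$, at least one of which has positive variance. Then
\begin{equation}\label{quant}
T_n\wto\Phi(Z),\quad T_n^*\wto_*\Phi(Z),\quad R\to\infty\qquad\Longrightarrow\qquad\P(T_n>\hat q(T_n^*))\to\alpha_0 .
\end{equation}
Indeed, $\Phi$ is convex and Gaussian measures are log-concave (Borell, 1974), so the distribution function $F$ of $\Phi(Z)$ is log-concave. It is positive on $(0,\infty)$, because $0$ lies in the support of $Z$. Also $F<1$ everywhere and $F(0)\le1/2<1-\alpha_0$. Hence $F$ is continuous and strictly increasing on $(0,\infty)$, where its $(1-\alpha_0)$-quantile lies. By the conditional law of large numbers, $\hat q(T_n^*)$ converges in probability to this quantile, and \eqref{quant} follows.

From now on $Z$ is centred Gaussian in $C(T^2)$ with covariance $\mathbb C_1/s^*+\mathbb C_2/(1-s^*)$.

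\begin{lemma}\label{lem:test}
Suppose that $\|\hat D-D\|_\infty+|\hat d_\infty-d_\infty|=O_\P(n^{-1/2})$ and $\|\hat B\|_\infty=O_\P(1)$. If $d_\infty>0$, suppose also that $\sqrt n(\hat d_\infty-d_\infty)\wto\Psi(Z)$ and $\hat B\wto_*Z$. Then the test \eqref{t2} has the properties stated in Theorem~\ref{thm:two}(2).
\end{lemma}

\begin{proof}
Since $|\hat\Psi(\hat B)|\le\|\hat B\|_\infty$, the critical value is $O_\P(1)$. This settles the cases $d_\infty\ne\Delta$. Let $d_\infty=\Delta$ and $\delta_n=2c_n/\sqrt n\to0$. As $c_n\to\infty$, we have $\cE^\pm\subset\hat\cE^\pm\subset\cE_{\delta_n}^\pm$ with probability tending to one, and then $\Psi\le\hat\Psi\le\Psi_{\delta_n}$. Tightness of $\hat B$ gives $\hat\Psi(\hat B)=\Psi(\hat B)+o_\P(1)\wto_*\Psi(Z)$. Now apply \eqref{quant}, whose variance condition is \eqref{nd}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:two}.}
Theorem~\ref{thm:clt} and the independence of the samples give $\sqrt n(\hat D-D)\wto Z$ and $\hat B\wto_*Z$. Part (2) follows from \eqref{deriv} and Lemma~\ref{lem:test}. In part (1) the critical value is $O_\P(1)$, which gives consistency. The level follows from \eqref{quant} with $\Phi=\|\cdot\|_\infty$. \qed

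\medskip\noindent\textbf{Proof of Theorem \ref{thm:cp}.}
Let $g(s)=s\wedge s^*-ss^*$ and $\mathbb W_n(s)=\mathbb S_n[Y](s)-s\,\mathbb S_n[Y](1)$. By Proposition~\ref{prop:array}, $\mathbb W_n\wto\mathbb W$, where $\mathbb W(s)=\mathbb V(s)-s\mathbb V(1)$. A computation of covariances shows that $\mathbb W(s^*)/g(s^*)$ has the law of $Z$. By \eqref{center}, uniformly in $s$,
\begin{equation}\label{cusum}
\sqrt n\,\hat{\mathbb U}_n(s)=\sqrt n\,g(s)D+\mathbb W_n(s)+o_\P(1).
\end{equation}

Let $d_\infty>0$. We have $g(s^*)-g(s)\ge\vartheta|s-s^*|$ and $\|\hat{\mathbb U}_n(\tilde s)\|_\infty\ge\|\hat{\mathbb U}_n(s^*)\|_\infty$. So \eqref{cusum} gives $\tilde s\to s^*$ in probability, and hence $\mathbb W_n(\tilde s)=\mathbb W_n(s^*)+o_\P(1)$. By \eqref{deriv} and the positive homogeneity of $\Psi$,
\[
\sqrt n\,\|\hat{\mathbb U}_n(s)\|_\infty=\sqrt n\,g(s)d_\infty+\Psi(\mathbb W_n(s^*))+o_\P(1)\qquad\text{for }s=\tilde s\text{ and }s=s^* .
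\]
Comparing the two expansions gives $\sqrt n\,(g(s^*)-g(\tilde s))=o_\P(1)$. Therefore
\begin{equation}\label{cpest}
\hat s-s^*=o_\P(n^{-1/2}),\qquad\sqrt n(\hat d_\infty-d_\infty)=\frac{\Psi(\mathbb W_n(s^*))}{g(s^*)}+o_\P(1)\wto\Psi(Z).
\end{equation}
If $d_\infty=0$, then \eqref{cusum} gives $\sqrt n\,\hat{\mathbb M}_n\wto\|\mathbb W\|_\infty$, and so $\hat d_\infty=O_\P(n^{-1/2})$.

In both cases $\hat s\in[\vartheta,1-\vartheta]$ and $d_\infty|\hat k-k^*|=o_\P(\sqrt n)$. With Proposition~\ref{prop:array} and \eqref{center}, this gives $\|\hat C_i-C_i\|_\infty=O_\P(n^{-1/2})$ for $i=1,2$. Furthermore,
\[
\hat e_j-Y_j=r_j+(C_1-\hat C_1)\one\{j\le\hat k\}+(C_2-\hat C_2)\one\{j>\hat k\}+D\big(\one\{j\le k^*\}-\one\{j\le\hat k\}\big).
\]
By \eqref{center} and \eqref{scalar},
\[
\|\mathbb B_n[\hat e]-\mathbb B_n[Y]\|_\infty=O_\P\big(\sqrt{l/n}+d_\infty|\hat k-k^*|/\sqrt n\big)=o_\P(1).
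\]
Hence $\hat{\mathbb W}_n\wto_*\mathbb W$, whatever the value of $d_\infty$.

The critical value in \eqref{t3} is thus $O_\P(1)$, and consistency follows from \eqref{cusum}. The level follows from \eqref{quant} applied to $\|\mathbb W\|_\infty$. Finally, $\|\hat B\|_\infty=O_\P(1)$. If $d_\infty>0$, then \eqref{cpest} and the tightness of $\hat{\mathbb W}_n$ give $\hat B\wto_*\mathbb W(s^*)/g(s^*)$. Lemma~\ref{lem:test} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:sharp} and Remark \ref{rem:fail}}\label{sec:ex}

Both examples are built from Poisson processes of integer intervals. In both, $(\tau_j)_{j\in\Z}$ is a sequence of independent random signs, independent of everything else. Adjoining $(\tau_j)$ to a sequence does not change its mixing coefficients, as one sees by integrating out the signs.

\medskip\noindent\textbf{Part (1).} For $x\ge0$ put
\[
\psi(x)=\frac a2\big(\log(x+3)\big)^2+\big(\log(x+3)\big)^{3/2},\qquad F(x)=2^{-\psi(x)},\qquad\lambda(m)=F(m)-F(m+1).
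\]
The function $\psi$ is increasing and concave. For $s\ge2$ we have
\begin{equation}\label{psi}
\lambda(s)\le KF(s)\,\frac{\log s}s,\qquad\psi(s)-\psi(s/2)\ge a\log s+\sqrt{\log s}-K .
\end{equation}
Let $\Pi$ be a Poisson process of pairs (label, interval). Each label $\nu\in\N$ and each interval of $m\ge1$ consecutive integers have intensity $\lambda(m)$. Let $\zeta_j(\nu)$ indicate that $j$ is covered by an interval with label $\nu$. The sequence $(\zeta_j)$ is stationary. The number $\pi=\E\zeta_j(\nu)$ is smaller than $1$, because $\sum_mm\lambda(m)=\sum_mF(m)<\infty$.

\emph{Mixing.} We use the Fock space representation (Last and Penrose, 2011, Theorem 1.1). Square integrable functionals $G_\pm$ of $\Pi$ satisfy
\[
\cov(G_-,G_+)=\sum_{r\ge1}\frac1{r!}\langle\E\nabla^rG_-,\E\nabla^rG_+\rangle .
\]
Here $\nabla^r$ is the $r$-fold difference operator for adding points, and the inner product is taken in $L^2$ of the $r$th power of the intensity measure.

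Let $G_-$ be a function of $(\zeta_j)_{j\le0}$ and $G_+$ a function of $(\zeta_j)_{j\ge k}$, where $k\ge1$. Let $H_-$ be the space of $L^2$ functions that depend only on the label and on the intersection of the interval with $(-\infty,0]$, and that vanish if this intersection is empty. Define $H_+$ in the same way with $[k,\infty)$. Then $\E\nabla^rG_\pm\in H_\pm^{\otimes r}$. Let $\theta\le1$ be the norm of the product of the orthogonal projections onto $H_-$ and $H_+$. The corresponding norm for the $r$th tensor powers is $\theta^r\le\theta$. By the Cauchy--Schwarz inequality, the correlation of $G_-$ and $G_+$ is at most $\theta$ in absolute value. In particular, $\alpha(k)\le\theta$.

Only the intervals $[1-i,k+j-1]$ with $i,j\ge1$ contribute to inner products between $H_-$ and $H_+$. Such an interval has length $s=i+j+k-1$. For a fixed label, the intervals whose intersection with $(-\infty,0]$ is $[1-i,0]$ have total intensity $F(i)$, and similarly on the right. Hence $\theta$ is at most the operator norm of the matrix with entries $\lambda(s)/\sqrt{F(i)F(j)}$. By concavity, $\psi(i)+\psi(j)\le2\psi(s/2)$. So \eqref{psi} gives
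\[
\frac{\lambda(s)}{\sqrt{F(i)F(j)}}\le K\,\frac{\log s}s\,2^{-\psi(s)+\psi(s/2)}\le Ks^{-1-a}(\log s)^{-2}.
\]
At most $s$ pairs $(i,j)$ belong to a given $s>k$. Bounding the operator norm by the Hilbert--Schmidt norm, we obtain $\alpha(k)\le Kk^{-a}(\log(k+1))^{-2}$.

\emph{The random functions.} Let $N_n=\lceil n/F(n)\rceil$, $n_\nu=\min\{n\ge8:N_n\ge\nu\}$ and $h_\nu=n_\nu^{-1/2}\log n_\nu$. The sequence $h_\nu$ is nonincreasing and tends to $0$. Since $\log N_n\sim(a/2)(\log n)^2$,
\begin{equation}\label{hnu}
\log\nu\sim2a(\log h_\nu)^2 .
\end{equation}
Choose disjoint subintervals of $(0,1]$ whose lengths $\delta_\nu$ are proportional to $\nu^{-1}(\log(\nu+1))^{-2}$. Let $\phi_\nu$ be the tent function on the $\nu$th of them, with value $1$ at its midpoint $t_\nu$. Define
\[
\eta_j=\tau_j\Big(1+\sum_\nu h_\nu\zeta_j(\nu)\phi_\nu\Big),\qquad\rho(s,t)=|s-t|+\sum_\nu h_\nu|\phi_\nu(s)-\phi_\nu(t)| .
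\]
Then $\eta_j$ is centred, $\|\eta_j\|_\rho\le4$, and $\rho$ induces the usual topology. Each tent can be covered by $K/\eps$ balls of radius $\eps$. So can the set that remains when the tents with $h_\nu>\eps/4$ are removed. Hence $N(\eps)\le K\eps^{-1}(1+\#\{\nu:h_\nu>\eps/4\})$, and \eqref{hnu} gives $\gamma\le2a$.

If $\kappa<1/\sqrt{2a}$, then \eqref{hnu} also gives $h_\nu\le K\omega_\kappa(\delta_\nu)$. By the monotonicity properties in Remark~\ref{rem:ass}(a),
\[
h_\nu|\phi_\nu(s)-\phi_\nu(t)|\le K\omega_\kappa(\delta_\nu)\min(1,2|s-t|/\delta_\nu)\le K\omega_\kappa(|s-t|).
\]
At most two of these terms are nonzero, so $\rho(s,t)\le K\omega_\kappa(|s-t|)$.

\emph{Divergence.} We have $\eta_j(0)\eta_j(t_\nu)=1+h_\nu\zeta_j(\nu)$. With probability at least $1-e^{-N_nF(n)}\ge1-e^{-n}$, some label $\nu\le N_n$ carries an interval that starts at $1$ and has length at least $n$. For this label and $n\ge8$,
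\[
\hat C_n(0,t_\nu)-C(0,t_\nu)=h_\nu(1-\pi)-\bar\eta_n(0)\bar\eta_n(t_\nu),\qquad h_\nu\ge n^{-1/2}\log n .
\]
Since $\bar\eta_n(0)=O_\P(n^{-1/2})$ and $\|\bar\eta_n\|_\infty\le4$, we get $\sqrt n\|\hat C_n-C\|_\infty\ge(1-\pi)\log n-O_\P(1)$. This proves part (1).

\medskip\noindent\textbf{Remark \ref{rem:fail}.}
Take the smallest such label $\nu$ for the first sample. It is independent of the second sample, in which the average of the $\zeta_j(\nu)$ therefore tends to $\pi$ in probability. Hence $\sqrt n\,\hat d_\infty\ge c\log n$ with probability tending to one, for some $c>0$. The residuals are uniformly bounded and uniformly Lipschitz with respect to $\rho$ in each argument. Given the data, $\hat B/\sqrt{l_1}$ is thus a centred Gaussian process with bounded variance. Its increment between $(s,t)$ and $(s',t')$ has standard deviation at most $K(\rho(s,s')+\rho(t,t'))$. Dudley's entropy bound gives $\|\hat B\|_\infty=O_\P(\sqrt{\log n})$, and the claim follows.

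\medskip\noindent\textbf{Part (2).}
For $u\in(0,1)$ let $m(u)=\#\{k\ge0:a_k>u\}$. Then $1\le m(u)<\infty$ and $\int_0^1mQ^4=\infty$. Take a Poisson process on $\Z\times(0,1)$ with intensity $du/(3m(u))$ above each integer. A point $(x,u)$ represents the interval $[x,x+m(u)-1]$, and it carries its own independent random sign. The marks $u$ of the intervals covering a given $j$ form a Poisson process with intensity $du/3$. If exactly one interval covers $j$, let $V_j$ be $Q(u)^2$ times its sign. Otherwise let $V_j=0$. Define
\[
\eta_j(t)=\tfrac13\,\tau_j\,|V_j|^{1/2}\,\big(1-t+t\operatorname{sgn}V_j\big).
\]
Then $\|\eta_j\|_\rho\le|V_j|^{1/2}$, whose quantile function is at most $Q$. Also $\eta_j(0)\eta_j(1)=V_j/9$, so $C(0,1)=0$.

An interval covering both $0$ and $k$ has $u<a_k$. Such an interval therefore exists with probability at most $a_k/3$. If all such intervals are deleted, then $(V_j)_{j\le0}$ and $(V_j)_{j\ge k}$ become independent. Hence $\alpha(k)\le a_k$.

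Given the intervals and their marks, $\sum_{j\le n}V_j$ is a Rademacher sum with variance $\sigma_n^2=\sum Q(u)^4M^2$. This sum runs over the intervals, and $M$ counts the $j\in[1,n]$ covered by the given interval and by no other. Keep only the intervals with $m(u)\le b$ that lie inside $[1,n]$. For such an interval $M$ has Palm expectation $e^{-1/3}m(u)$. The Mecke formula, Jensen's inequality and the ergodic theorem give
\[
\liminf_{n\to\infty}\frac{\sigma_n^2}n\ge\frac{e^{-2/3}}3\int_{\{m\le b\}}m(u)Q(u)^4\,du\qquad\text{almost surely}.
\]
Letting $b\to\infty$ shows that $\sigma_n^2/n\to\infty$. By the Paley--Zygmund inequality, $|\sum_{j\le n}V_j|\ge\sigma_n/2$ with conditional probability at least $3/16$. Finally, the $\eta_j$ are uncorrelated, so $\bar\eta_n(0)\bar\eta_n(1)=O_\P(1/n)$. Thus $\sqrt n\,\hat C_n(0,1)$ is not bounded in probability. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

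Andrews, D. W. K. and Pollard, D. (1994). An introduction to functional central limit theorems for dependent stochastic processes. \emph{Int. Stat. Rev.} 62, 119--132.

Bastian, P. (2025). Choosing the right norm for change point detection in functional data. arXiv:2501.04476.

Bastian, P. (2026). Selfnormalization for relevant inference with supremum-type statistics. arXiv:2607.27818.

Bastian, P. and Kutta, T. (2026). Simultaneous inference for partially observed functional time series. arXiv:2606.31269.

Basu, R. and Otto, S. (2026). Detecting parameter instabilities in functional concurrent linear regression. arXiv:2602.13152.

Borell, C. (1974). Convex measures on locally convex spaces. \emph{Ark. Mat.} 12, 239--252.

Bradley, R. C. (1990). On $\rho$-mixing except on small sets. \emph{Pacific J. Math.} 146, 217--226.

Bradley, R. C. (1997). On quantiles and the central limit question for strongly mixing sequences. \emph{J. Theoret. Probab.} 10, 507--555.

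Bryc, W. and Dembo, A. (1996). Large deviations and strong mixing. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 32, 549--569.

C\'arcamo, J., Cuevas, A. and Rodr\'iguez, L.-A. (2020). Directional differentiability for supremum-type functionals: statistical applications. \emph{Bernoulli} 26, 2143--2175.

Dette, H. and Kokot, K. (2020). Detecting relevant differences in the covariance operators of functional time series -- a sup-norm approach. arXiv:2006.07291.

Dette, H., Kokot, K. and Aue, A. (2020). Functional data analysis in the Banach space of continuous functions. \emph{Ann. Statist.} 48, 1168--1192.

Doukhan, P., Massart, P. and Rio, E. (1994). The functional central limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30, 63--82.

Doukhan, P., Massart, P. and Rio, E. (1995). Invariance principles for absolutely regular empirical processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31, 393--427.

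Heinrichs, F. and Rodr\'iguez, L.-A. (2026). A functional central limit theorem for locally stationary time series in Banach spaces. arXiv:2609.25791.

Hoffmann-J{\o}rgensen, J. (1974). Sums of independent Banach space valued random variables. \emph{Studia Math.} 52, 159--186.

Ibragimov, I. A. (1975). A note on the central limit theorem for dependent random variables. \emph{Theory Probab. Appl.} 20, 135--141.

Jain, N. C. and Marcus, M. B. (1975). Central limit theorems for $C(S)$-valued random variables. \emph{J. Funct. Anal.} 19, 216--231.

Last, G. and Penrose, M. D. (2011). Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields} 150, 663--690.

Rio, E. (2017). \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer, Berlin.

Sharipov, O. Sh. and Wendler, M. (2019). Bootstrapping covariance operators of functional time series. arXiv:1904.06721.

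Wilk, K. and Holzmann, H. (2026). Beyond average warming: two-sample inference for dense-sparse functional data reveals changes in intraday temperature patterns. arXiv:2605.27335.

}

\end{document}
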